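\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of uniform in time particle approximation for equations of Patlak--Keller--Segel type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budhiraja and Fan proved uniform in time propagation of chaos, with mean square error $O(1/N)$, for a particle approximation of a regularized parabolic-parabolic Patlak--Keller--Segel equation. The particles interact through their entire past, and the original proof handles this by solving a nonlinear integro-differential inequality.

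We give a short proof in which no such inequality is solved. Under the convexity hypothesis of the theorem, the particle system is the fixed point of a contraction on processes indexed by the whole half-line. Independent copies of the limit process form an approximate fixed point, and the theorem follows from the triangle inequality and a variance computation. The same estimate yields the uniform in time concentration bound and the uniform error bound for the Euler scheme.
\end{abstract}

\section{Introduction}

This paper concerns the chemotaxis model
\begin{equation}\label{pde}
\left\{\begin{aligned}
\partial_t u&=\tfrac12\Delta u-\nabla\cdot\big(u\,[\chi\nabla h-\nabla V]\big),\\
\tfrac1\gamma\,\partial_t h&=\tfrac12\Delta h-\alpha h+\beta\int_{\R^d}g(z-x)\,u(t,z)\,dz
\end{aligned}\right.
\end{equation}
on $(0,\infty)\times\R^d$, with $\alpha,\beta,\gamma,\chi>0$. Here $u$ is a probability density of cells and $h$ is the concentration of a chemical. The cells climb the gradient of $h$ and are held together by a potential $V$. The chemical diffuses, decays, and is released around each cell with profile $g$. The choice $V=0$, $g=\delta_0$ gives the model of Patlak \cite{Pat} and Keller and Segel \cite{KS}. In this paper $g$ is regular.

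For a flow $m=(m_t)_{t\ge0}$ of probability measures, let $h^m$ solve the second equation, started from a given $h_0$, with $m_t(dz)$ in place of $u(t,z)\,dz$. A typical cell is described by the nonlinear process
\begin{equation}\label{nonlin}
d\bar X_t=dB_t-\nabla V(\bar X_t)\,dt+\chi\nabla h^{\mu}(t,\bar X_t)\,dt,\qquad \mu_t=\mathcal L(\bar X_t),
\end{equation}
and a population of $N$ cells by
\begin{equation}\label{part}
dX^{i}_t=dB^i_t-\nabla V(X^{i}_t)\,dt+\chi\nabla h^{\mu^N}(t,X^{i}_t)\,dt,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j}_t},
\end{equation}
where $B,B^1,\dots,B^N$ are independent standard Brownian motions in $\R^d$.

The main theorem of Budhiraja and Fan \cite[Theorem 3.4]{BF} says that, for sufficiently convex $V$, the mean square distance between $X^i_t$ and a coupled copy of $\bar X_t$ is at most $C/N$ for all $t\ge0$. Our goal is a simple proof of this theorem. The method also proves the two other uniform in time theorems of \cite{BF}, on concentration and on time discretization.

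\subsection{Earlier results and the main difficulty}

The classical approach to propagation of chaos drives $X^i$ and a copy $\bar X^i$ of the nonlinear process by the same noise \cite{Szn}. For Markovian interactions, convexity then gives a linear differential inequality and bounds that are uniform in time \cite{Mal,CGM}. Concentration bounds in that setting were obtained in \cite{BGV}.

In \eqref{part} the drift depends on the past of $\mu^N$. The mean square error $\phi(t)$ therefore satisfies an inequality containing $\sqrt{\phi(t)}\int_0^te^{-\gamma\alpha(t-s)}\sqrt{\phi(s)}\,ds$. In \cite{BF} the square root is regularized, an associated second order differential equation is solved, a comparison principle is proved by iteration, and the characteristic roots are located. This analysis is repeated for the concentration bound. For the Euler scheme it is replaced by a longer analysis of a second order difference equation.

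The closest later work is that of Le Meur \cite{LM}, who treats general Lipschitz interactions with memory and applies the results to \eqref{part}. There the coupling error is compared with the solution of an auxiliary integro-differential equation. The uniform estimate \cite[Theorem 2.6]{LM} relies on a uniform moment bound and on the rates of Fournier and Guillin \cite{FG}. For the mean square error it requires a moment of order greater than two and gives at best $N^{-1/2}$, so it does not recover the rate $1/N$. Other path dependent mean field equations are studied in \cite{HM,CLY}.

\subsection{Contributions of this work}

We do not follow the evolution of the error in time. Instead we write \eqref{part} as
\[
X=S(F(X)),
\]
where $F$ sends trajectories to the chemotactic forces they generate, and $S$ sends forces to the trajectories they produce. In the norm $\max_i\sup_{t\ge0}\|\cdot\|_{L^p}$, the map $S$ has Lipschitz constant $1/v_*$, where $v_*$ is the convexity constant of $V$. The map $F$ has a Lipschitz constant $\lambda$; the memory causes no difficulty, since an average over the past is at most a supremum. The hypothesis of \cite{BF} gives $\lambda<v_*$. Hence, for any forces $f$,
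\begin{equation}\label{intro}
\|X-S(f)\|\le\frac{\|F(S(f))-f\|}{v_*-\lambda}.
\end{equation}
It only remains to choose $f$.
\begin{enumerate}
\item The forces acting on the $\bar X^i$, with $p=2$, give uniform propagation of chaos with an explicit constant (Theorem \ref{T:poc}). No moment estimate is needed.
\item The same forces, with $p$ of order $N\eps^2$, give the concentration bound (Theorem \ref{T:conc}).
\item The forces that produce the interpolated Euler scheme give its error bound (Theorem \ref{T:euler}).
\end{enumerate}

The tools are classical. The coupling and the variance computation are those of \cite{Szn}, also used in \cite{BF}. Inequality \eqref{intro} is the usual residual bound for a contraction, in the form known in control theory as the small gain argument \cite{Zam}. Bounding a memory term by a supremum is the idea behind the Razumikhin and Halanay methods for delay equations \cite{Hal}; see \cite{CLY} for a mean field version. The reduction of concentration to independent samples follows \cite{BGV,BF}. Our contribution is the observation that the single estimate \eqref{intro} replaces all three comparison arguments of \cite{BF}. No result of \cite{BF} or \cite{LM} is used in the proofs.

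Section \ref{S:prelim} gives the assumptions and basic properties of the model, Section \ref{S:main} the results, and Section \ref{S:proofs} the proofs. The proof of the main theorem occupies Sections \ref{S:stab} and \ref{S:poc}.

\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm, $\Lip(\phi)$ for the Lipschitz constant of $\phi$, and $\langle\phi,\nu\rangle=\int\phi\,d\nu$. The law of $Z$ is $\mathcal L(Z)$. The Wasserstein distance $\W_p(\nu,\nu')\in[0,\infty]$ is the infimum of $\|Z-Z'\|_{L^p}$ over all couplings of $\nu$ and $\nu'$. The symbols $\kappa,\kappa_1,\dots$ denote positive constants that depend only on $d,\alpha,\beta,\gamma,\chi,g,h_0,V$ and the initial law $\mu_0$. In particular they do not depend on $N,t,T,p$ or $\eps$.

\section{Preliminaries and well-posedness}\label{S:prelim}

\subsection{Assumptions}

Throughout, $g,h_0\in\mathcal C^2_b(\R^d)$, $V\in\mathcal C^1(\R^d)$ and $L\doteq\Lip(\nabla V)<\infty$. Set
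\[
v_*\doteq\inf_{x\ne y}\frac{(x-y)\cdot(\nabla V(x)-\nabla V(y))}{|x-y|^2}
\]
and
\[
c_0\doteq\frac{\chi\beta}{\alpha}\|\nabla g\|_\infty,\qquad
\ell\doteq\frac{\chi\beta}{\alpha}\Lip(\nabla g),\qquad
\ell_0\doteq\chi\Lip(\nabla h_0),\qquad
\lambda\doteq\ell_0+2\ell .
\]

\begin{assumption}\label{A}
$v_*>\lambda$.
\end{assumption}

The hypothesis in \cite{BF} is the same, except that $\Lip(\nabla\phi)$ is replaced by $d\max_{j,k}\|\partial_j\partial_k\phi\|_\infty$ for $\phi=g,h_0$. The latter quantity is at least as large, so that hypothesis implies Assumption \ref{A}. We do not need the further conditions in \cite{BF} that $V$ be symmetric, $\int g=1$ and $\gamma=1$.

\subsection{Well-posedness}

Let $Q_t\phi(x)\doteq e^{-\gamma\alpha t}\,\E\phi(x+B_{\gamma t})$. As in \cite{BF}, the field $h^m$ is given by Duhamel's formula
\[
h^m(t,x)=Q_th_0(x)+\gamma\beta\int_0^t\big\langle (Q_{t-s}g)(\cdot-x),m_s\big\rangle\,ds .
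\]
With $K_r\doteq-\chi\gamma\beta\,Q_r\nabla g$, the chemotactic force is therefore
\begin{equation}\label{b}
b^m(t,x)\doteq\chi\nabla h^m(t,x)=\chi Q_t\nabla h_0(x)+\int_0^t\big\langle K_{t-s}(\cdot-x),m_s\big\rangle\,ds .
\end{equation}
The operator $Q_r$ multiplies supremum norms and Lipschitz constants by at most $e^{-\gamma\alpha r}$. In terms of the probability density $\rho(r)\doteq\gamma\alpha e^{-\gamma\alpha r}$ on $[0,\infty)$, this gives
\begin{equation}\label{K}
\|K_r\|_\infty\le c_0\,\rho(r),\qquad \Lip(K_r)\le\ell\,\rho(r).
\end{equation}
Substituting in \eqref{b}, and integrating against a coupling of $m_s$ and $m'_s$, we obtain
\begin{gather}
|b^m(t,x)|\le M\doteq\chi\|\nabla h_0\|_\infty+c_0,\label{bdd}\\
|b^m(t,x)-b^{m'}(t,x')|\le(\ell_0e^{-\gamma\alpha t}+\ell)\,|x-x'|+\ell\int_0^t\rho(t-s)\,\W_1(m_s,m_s')\,ds.\label{lip}
\end{gather}

Let $\xi^1,\dots,\xi^N$ be i.i.d.\ with law $\mu_0$ and independent of the Brownian motions. The next statement is standard (cf.\ \cite[Propositions 2.2 and 2.3]{BF}) and does not need Assumption \ref{A}. A short proof is included in Section \ref{S:wp}.

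\begin{proposition}\label{P:wp}
System \eqref{part} has a unique strong solution $X=(X^i)_{i\le N}$ with $X^i_0=\xi^i$. For each $i$, equation \eqref{nonlin} driven by $B^i$ has a unique strong solution $\bar X^i$ with $\bar X^i_0=\xi^i$. The processes $\bar X^i$ are i.i.d.
\end{proposition}

\section{Main results}\label{S:main}

\subsection{Propagation of chaos}

Our main result contains \cite[Theorem 3.4]{BF}.

\begin{theorem}\label{T:poc}
Under Assumption \ref{A}, for every initial law $\mu_0$ and all $1\le i\le N$,
\[
\sup_{t\ge0}\E|X^i_t-\bar X^i_t|^2\le\frac{4c_0^2}{(v_*-\lambda)^2}\,\frac1N .
\]
\end{theorem}

Since the $\bar X^i$ are independent, it follows at once that for $k\le N$,
\[
\sup_{t\ge0}\W_2\big(\mathcal L(X^1_t,\dots,X^k_t),\mu_t^{\otimes k}\big)\le\frac{2c_0}{v_*-\lambda}\sqrt{\frac kN}.
\]

\subsection{Concentration bounds}

\begin{theorem}\label{T:conc}
Let Assumption \ref{A} hold, and let $\int e^{\theta_0|x|^2}\mu_0(dx)<\infty$ for some $\theta_0>0$. There are $K,N_0\in(0,\infty)$ such that, for all $\eps>0$ and $N\ge N_0\,\eps^{-(d+2)}$,
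\[
\sup_{t\ge0}\mathbb P\big(\W_1(\mu^N_t,\mu_t)>\eps\big)\le e^{-KN\eps^2}.
\]
\end{theorem}

This contains \cite[Theorem 3.8]{BF}, which has a prefactor $C(1+\eps^{-2})$ and requires $N\ge N_0\max(\eps^{-(d'+2)},1)$ with $d'>d$.

\subsection{Uniform convergence of the Euler scheme}

For a step size $\eps\in(0,1)$, the explicit scheme of \cite{BF} is given by $Y^i_0=\xi^i$ and
\begin{equation}\label{euler}
Y^i_{n+1}=Y^i_n+B^i_{(n+1)\eps}-B^i_{n\eps}+\eps\big(b^{m}(n\eps,Y^i_n)-\nabla V(Y^i_n)\big),\qquad
m_s=\frac1N\sum_{j=1}^N\delta_{Y^j_{\lfloor s/\eps\rfloor}} .
\end{equation}
The following is \cite[Theorem 3.10]{BF}.

\begin{theorem}\label{T:euler}
Let Assumption \ref{A} hold, and let $\mu_0$ have a finite second moment. There are $\eps_0\in(0,1)$ and $C<\infty$ such that, for all $\eps\in(0,\eps_0)$,
\[
\sup_{N\ge1}\,\max_{i\le N}\,\sup_{n\ge0}\E|Y^i_n-X^i_{n\eps}|^2\le C\eps .
\]
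\end{theorem}

\begin{remark}\label{R:h0}
With different constants, all three theorems hold under the weaker condition $v_*>2\ell$, which does not involve $h_0$; see Section \ref{S:h0}. That only the long time strength of the interaction matters for uniform propagation of chaos was observed in \cite{LM}.
\end{remark}

\section{Proofs}\label{S:proofs}

\subsection{The stability estimate}\label{S:stab}

By a process we mean a jointly measurable family $Z=(Z^i_t)_{i\le N,\,t\ge0}$ of $\R^d$ valued random variables with locally bounded paths. For $p\in[1,\infty)$ and $T\in(0,\infty]$, put
\[
\|Z\|_{p,T}\doteq\max_{i\le N}\,\sup_{0\le t<T}\|Z^i_t\|_{L^p},\qquad \|Z\|_p\doteq\|Z\|_{p,\infty}.
\]
Given a process $f$, let $S(f)$ be the solution $Z$ of
\[
Z^i_t=\xi^i+B^i_t+\int_0^t\big(f^i_s-\nabla V(Z^i_s)\big)\,ds,\qquad i\le N .
\]
It exists and is unique, path by path, because $\nabla V$ is Lipschitz. Given a process $Z$, let
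\[
F(Z)^i_t\doteq b^m(t,Z^i_t),\qquad\text{where } m_s=\frac1N\sum_{j=1}^N\delta_{Z^j_s}.
\]
Then \eqref{part} reads $X=S(F(X))$.

\begin{proposition}\label{P:stab}
Under Assumption \ref{A}, for all processes $f,f',Z,Z'$, with $\|\cdot\|=\|\cdot\|_{p,T}$,
\begin{equation}\label{two}
v_*\|S(f)-S(f')\|\le\|f-f'\|,\qquad \|F(Z)-F(Z')\|\le\lambda\|Z-Z'\|.
\end{equation}
Consequently,
\begin{equation}\label{stab}
\|X-Z\|\le\frac{\|F(Z)-f\|}{v_*-\lambda}\qquad\text{whenever } Z=S(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $D=S(f)^i-S(f')^i$. The noise cancels, so $D$ is locally Lipschitz in $t$, and $D_0=0$. For almost every $t$,
\begin{equation}\label{diff}
\frac{d}{dt}|D_t|\le-v_*|D_t|+|f^i_t-f'^{\,i}_t|.
\end{equation}
Indeed, where $D_t\ne0$ this follows from the chain rule and the definition of $v_*$. Where $D_t=0$, the function $|D|$ has a minimum, so its derivative vanishes if it exists. Integrating gives
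\begin{equation}\label{pathS}
|S(f)^i_t-S(f')^i_t|\le\int_0^te^{-v_*(t-s)}|f^i_s-f'^{\,i}_s|\,ds .
\end{equation}
Next, \eqref{lip} and the coupling that pairs $Z^j_s$ with $Z'^{\,j}_s$ give
\begin{equation}\label{pathF}
|F(Z)^i_t-F(Z')^i_t|\le(\ell_0e^{-\gamma\alpha t}+\ell)\,|Z^i_t-Z'^{\,i}_t|+\ell\int_0^t\rho(t-s)\,\frac1N\sum_{j=1}^N|Z^j_s-Z'^{\,j}_s|\,ds .
\end{equation}
Taking $L^p$ norms in \eqref{pathS} and \eqref{pathF}, by Minkowski's inequality, proves \eqref{two}.

Now let $Z=S(f)$. Since $X=S(F(X))$, we have
\[
v_*\|X-Z\|\le\|F(X)-f\|\le\lambda\|X-Z\|+\|F(Z)-f\| .
\]
We may assume $\|F(Z)-f\|<\infty$. As $F$ is bounded by \eqref{bdd}, the middle term is then finite, and hence so is $\|X-Z\|$. Subtracting $\lambda\|X-Z\|$ gives \eqref{stab}.
\end{proof}

\subsection{Propagation of chaos}\label{S:poc}

\begin{proof}[Proof of Theorem \ref{T:poc}]
We have $\bar X=S(\bar f)$ with $\bar f^i_t\doteq b^\mu(t,\bar X^i_t)$. By \eqref{b},
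\[
F(\bar X)^i_t-\bar f^i_t=\int_0^t\frac1N\sum_{j=1}^N\eta^j_s\,ds,\qquad
\eta^j_s\doteq K_{t-s}(\bar X^j_s-\bar X^i_t)-\big\langle K_{t-s}(\cdot-\bar X^i_t),\mu_s\big\rangle .
\]
If $j\ne k$, then one of the two indices, say $j$, differs from $i$. Conditionally on $(\bar X^l)_{l\ne j}$, the vector $\eta^k_s$ is fixed and $\eta^j_s$ has mean zero. Thus $\eta^1_s,\dots,\eta^N_s$ are orthogonal in $L^2$. By \eqref{K}, each is bounded by $2c_0\rho(t-s)$. Therefore
\[
\|F(\bar X)^i_t-\bar f^i_t\|_{L^2}\le\int_0^t\frac{2c_0\,\rho(t-s)}{\sqrt N}\,ds\le\frac{2c_0}{\sqrt N},
\]
and \eqref{stab} gives $\|X-\bar X\|_2\le 2c_0/\big((v_*-\lambda)\sqrt N\big)$.
\end{proof}

\subsection{Concentration bounds}

The moment bounds needed for the two remaining theorems also follow from \eqref{two}.

\begin{lemma}\label{L:mom}
Under Assumption \ref{A}, $\|X\|_p+\|\bar X\|_p\le\kappa\,(\|\xi^1\|_{L^p}+\sqrt p)$ for all $p\ge1$.
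\end{lemma}

\begin{proof}
The Ornstein--Uhlenbeck process $U^i_t=e^{-t}\xi^i+\int_0^te^{-(t-s)}dB^i_s$ satisfies $U=S(\nabla V(U)-U)$. The stochastic integral is centered Gaussian with covariance at most $\frac12 I$, so $\|U\|_p\le\|\xi^1\|_{L^p}+\kappa_1\sqrt p$. Both $X$ and $\bar X$ have the form $S(f)$ with $|f^i_t|\le M$. For such $f$, \eqref{two} gives
\[
v_*\|S(f)-U\|_p\le M+|\nabla V(0)|+(L+1)\|U\|_p .\qedhere
\]
\end{proof}

We also need a known estimate for independent samples, which we prove for completeness. The first half of the proof is the usual cell counting argument (cf.\ \cite{Dud,FG}). The second half is Kontorovich's extension of McDiarmid's inequality \cite{Kon}.

\begin{lemma}\label{L:iid}
Let $\zeta_1,\dots,\zeta_N$ be i.i.d.\ in $\R^d$ with law $\nu$, and suppose $\|\zeta_1\|_{L^p}\le A\sqrt p$ for all $p\ge1$. Let $W=\W_1(\frac1N\sum_i\delta_{\zeta_i},\nu)$. There is $C=C(A,d)$ such that
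\[
\|W\|_{L^p}\le C\big(N^{-1/(d+2)}+\sqrt{p/N}\big)\qquad\text{for all } p\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\delta=N^{-1/(d+2)}$ and round each point of $\R^d$ to the lattice $\delta\mathbb Z^d$. Let $q_z$ and $q^N_z$ be the masses that $\nu$ and the empirical measure then give to the lattice point $z$. Moving all excess mass through the origin shows that
\[
W\le2\sqrt d\,\delta+\sum_z|z|\,|q^N_z-q_z| .
\]
Since $\E|q^N_z-q_z|\le\sqrt{q_z/N}$, the Cauchy--Schwarz inequality gives, with constants depending only on $A$ and $d$,
\begin{align*}
\E W&\le2\sqrt d\,\delta+N^{-1/2}\Big(\sum_z(1+|z|)^{-d-1}\Big)^{1/2}\Big(\sum_z(1+|z|)^{d+3}q_z\Big)^{1/2}\\
&\le C_1\big(\delta+N^{-1/2}\delta^{-d/2}\big)=2C_1N^{-1/(d+2)}.
\end{align*}

Next let $\mathcal G_i=\sigma(\zeta_1,\dots,\zeta_i)$, and let $W^{(i)}$ be $W$ with $\zeta_i$ replaced by an independent copy $\zeta_i'$. Then $W-\E W$ is the sum of the martingale differences $D_i=\E[W-W^{(i)}\mid\mathcal G_i]$. The variable $W-W^{(i)}$ is symmetric given $\mathcal G_{i-1}$, and $|W-W^{(i)}|\le|\zeta_i-\zeta_i'|/N$. By Jensen's inequality and the bound $(2k)!\ge k^kk!$, for all real $s$,
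\[
\E[e^{sD_i}\mid\mathcal G_{i-1}]\le\E\cosh\frac{s|\zeta_i-\zeta_i'|}{N}
\le1+\sum_{k\ge1}\frac{(2As/N)^{2k}(2k)^k}{(2k)!}\le e^{8A^2s^2/N^2}.
\]
Hence $\E e^{s|W-\E W|}\le2e^{8A^2s^2/N}$. Using $|x|^p\le(p/s)^pe^{s|x|}$ with $s=\sqrt{pN}$, we conclude that $\|W-\E W\|_{L^p}\le2e^{8A^2}\sqrt{p/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conc}]
Let $\nu^N_t=\frac1N\sum_i\delta_{\bar X^i_t}$ and $w_p=\sup_t\|\W_1(\nu^N_t,\mu_t)\|_{L^p}$. The hypothesis on $\mu_0$ gives $\|\xi^1\|_{L^p}\le\kappa_1\sqrt p$ for all $p\ge1$. Lemmas \ref{L:mom} and \ref{L:iid} then give
\[
w_p\le\kappa_2\big(N^{-1/(d+2)}+\sqrt{p/N}\big).
\]
By \eqref{lip}, $\|F(\bar X)-\bar f\|_p\le\ell w_p$. Since $\W_1(\mu^N_t,\nu^N_t)\le\frac1N\sum_i|X^i_t-\bar X^i_t|$, the triangle inequality and \eqref{stab} yield
\[
\sup_{t\ge0}\|\W_1(\mu^N_t,\mu_t)\|_{L^p}\le\Big(1+\frac{\ell}{v_*-\lambda}\Big)w_p\le\kappa_3\big(N^{-1/(d+2)}+\sqrt{p/N}\big).
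\]
Put $r=\eps/(2e\kappa_3)$, suppose $N\ge r^{-(d+2)}$, and choose $p=Nr^2$. Then $p\ge N^{d/(d+2)}\ge1$, and the right side is at most $2\kappa_3r=\eps/e$. Markov's inequality gives $\mathbb P(\W_1(\mu^N_t,\mu_t)>\eps)\le e^{-p}$. This is the claim, with $K=(2e\kappa_3)^{-2}$ and $N_0=(2e\kappa_3)^{d+2}$.
\end{proof}

\subsection{Uniform convergence of the Euler scheme}

\begin{proof}[Proof of Theorem \ref{T:euler}]
We first note that $b^m$ is H\"older continuous in time. For $s\le t$, the semigroup property, \eqref{b} and \eqref{K} give
\[
\|b^m(t,\cdot)-Q_{t-s}b^m(s,\cdot)\|_\infty\le c_0\gamma\alpha\,(t-s).
\]
Also $\|Q_r\phi-\phi\|_\infty\le\gamma\alpha r\|\phi\|_\infty+\sqrt{\gamma dr}\,\Lip(\phi)$. With \eqref{bdd} and \eqref{lip}, this shows that for every flow $m$,
\begin{equation}\label{holder}
\|b^m(t,\cdot)-b^m(s,\cdot)\|_\infty\le\kappa_1\sqrt{t-s}\qquad\text{if } 0\le t-s\le1 .
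\end{equation}

Let $\underline t=\eps\lfloor t/\eps\rfloor$ and $\tilde Y_t=Y_{\lfloor t/\eps\rfloor}$, and interpolate the scheme by
\[
Z^i_t=\xi^i+B^i_t+\int_0^t\big(F(\tilde Y)^i_{\underline s}-\nabla V(\tilde Y^i_s)\big)\,ds .
\]
By \eqref{euler}, $Z_{\underline t}=\tilde Y_t$. Moreover $Z=S(f)$, where $f^i_t=F(\tilde Y)^i_{\underline t}+\nabla V(Z^i_t)-\nabla V(\tilde Y^i_t)$.

Fix $T<\infty$, and write $\|\cdot\|=\|\cdot\|_{2,T}$ and $e_T=\|X-Z\|$. Only finitely many steps are involved, and each has linear growth, so $\|Z\|<\infty$. By Lemma \ref{L:mom}, $e_T<\infty$ and $\|\tilde Y\|\le\|Z\|\le\kappa_2+e_T$. Hence
\[
\|Z-\tilde Y\|\le\sqrt{d\eps}+\eps\big(M+|\nabla V(0)|+L\|\tilde Y\|\big)\le\kappa_3(\sqrt\eps+\eps\,e_T).
\]
Now decompose
\[
F(Z)^i_t-f^i_t=\big[F(Z)^i_t-F(\tilde Y)^i_t\big]+\big[F(\tilde Y)^i_t-F(\tilde Y)^i_{\underline t}\big]+\big[\nabla V(\tilde Y^i_t)-\nabla V(Z^i_t)\big].
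\]
Since $\tilde Y_t=\tilde Y_{\underline t}$, the middle term is at most $\kappa_1\sqrt\eps$ by \eqref{holder}. Thus \eqref{two} and \eqref{stab} give
\[
e_T\le\frac{(\lambda+L)\|Z-\tilde Y\|+\kappa_1\sqrt\eps}{v_*-\lambda}\le\kappa_4(\sqrt\eps+\eps\,e_T).
\]
For $\eps<1/(2\kappa_4)$ we get $e_T\le2\kappa_4\sqrt\eps$. Letting $T\to\infty$ completes the proof.
\end{proof}

\subsection{Well-posedness}\label{S:wp}

\begin{proof}[Proof of Proposition \ref{P:wp}]
The pathwise bounds \eqref{pathS} and \eqref{pathF} hold without Assumption \ref{A}. Choose $c\ge0$ with $c+v_*>\lambda$. The progressively measurable processes bounded by $M$ form a complete space under the distance
\[
\operatorname*{ess\,sup}_\omega\ \max_{i\le N}\ \sup_{t\ge0}e^{-ct}|f^i_t-f'^{\,i}_t| .
\]
By \eqref{bdd}, \eqref{pathS} and \eqref{pathF}, the map $F\circ S$ is a contraction of this space, with ratio $\lambda/(c+v_*)$. Its fixed points $f$ correspond to the solutions of \eqref{part} through $X=S(f)$ and $f=F(X)$.

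For \eqref{nonlin}, take $N=1$ and use $m_s=\mathcal L(Z_s)$ in the definition of $F$. The same argument applies, because $\W_1(\mathcal L(Z_s),\mathcal L(Z'_s))\le\E|Z_s-Z'_s|$.

Finally, let $\mu$ be the flow of laws of $\bar X^1$. The equation with the deterministic Lipschitz drift $b^\mu-\nabla V$ and data $(\xi^i,B^i)$ has a solution that is a fixed measurable function of these data. This solution has the law of $\bar X^1$, so it solves \eqref{nonlin} and equals $\bar X^i$. Hence the $\bar X^i$ are i.i.d.
\end{proof}

\subsection{Removing $h_0$ from the assumption}\label{S:h0}

\begin{proof}[Proof of Remark \ref{R:h0}]
Suppose only that $v_*>2\ell$. The bounds \eqref{two} need only $v_*>0$, so it suffices to prove \eqref{stab} with another constant. Let $Z=S(f)$ and $R=F(Z)-f$, with $\|R\|<\infty$. As before, $\|X-Z\|<\infty$. Put
\[
a(t)=\exp\Big(\ell_0\int_0^te^{-\gamma\alpha s}ds\Big),\qquad y^i_t=\frac{|X^i_t-Z^i_t|}{a(t)} .
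\]
The function $a$ is nondecreasing, with values in $[1,e^{\ell_0/(\gamma\alpha)}]$. Hence \eqref{diff} and \eqref{pathF} give, for almost every $t$,
\[
\frac{d}{dt}y^i_t\le-v_*y^i_t+\ell y^i_t+\ell\int_0^t\rho(t-s)\frac1N\sum_{j=1}^Ny^j_s\,ds+|R^i_t| .
\]
Integrating as in \eqref{pathS} and taking norms yields $v_*\|y\|\le2\ell\|y\|+\|R\|$. Therefore
\[
\|X-Z\|\le\frac{e^{\ell_0/(\gamma\alpha)}}{v_*-2\ell}\,\|F(Z)-f\| .\qedhere
\]
\end{proof}

\end{document}
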